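\documentclass{lmcs}

\usepackage{amssymb}
\usepackage{mathpartir}

\newcommand{\pa}{\mathbin{\wp}}
\newcommand{\vpa}{\mathbin{\vec\wp}}
\newcommand{\vte}{\mathbin{\vec\otimes}}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{On decorated sequents: a short proof of completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slavnov proved that a calculus of \emph{decorated sequents} is sound, complete and cut-free for semicommutative multiplicative linear logic, for its extension with Mix, and for Retor\'e's \emph{Pomset logic}. We give a short, self-contained proof of this theorem.

The correctness criteria and the rules for decorations are all read from one table, which says in which directions a path may turn at a link. This lets us treat all connectives and all three logics together.

The deeper part of the theorem is the sequentialization of multiplicative proof-nets, which earlier proofs quote. We obtain it from linear algebra: a circulation on a graph is a skew-symmetric matrix with zero row sums, so its Pfaffian vanishes. The only result used without proof is Cayley's identity $\det=\Pf^2$.
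\end{abstract}

\maketitle

\section{Introduction}
Order can be brought into linear logic~\cite{Girard} in several ways. Lambek calculus~\cite{Lambek}, cyclic linear logic~\cite{Yetter} and the logic of Abrusci and Ruet~\cite{AbrusciRuet} restrict the exchange rule. Retor\'e's \emph{Pomset logic}~\cite{Retore} keeps multiplicative linear logic with Mix (MLL+Mix) intact and adds a self-dual noncommutative connective.

Pomset logic was born as a system of proof-nets, and it has resisted ordinary sequent calculus. The related system BV~\cite{Guglielmi} is known to need deep inference~\cite{Tiu}. Nguy\~{\^e}n and Stra{\ss}burger~\cite{NS} showed that BV is strictly weaker than Pomset logic, and that correctness of Pomset proof-nets is coNP-complete.

\subsection{Decorated sequents}
Slavnov~\cite{Slavnov} obtained a sequent calculus by enriching the sequents. A \emph{decorated sequent} records which of its formulas can be joined by disjoint paths, and this record controls the introduction of the noncommutative par. He considered three systems: \emph{semicommutative logic} ScMLL, which has a dual pair of noncommutative connectives; its extension ScMLL+Mix; and a logic RL in which the pair is identified.

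His main theorem says that in each system a sequent has a proof-net iff some decoration of it has a derivation, iff some decoration has a cut-free derivation, and that RL is Pomset logic. We reprove all of this as Theorem~\ref{main} and Corollary~\ref{pomset}.

\subsection{Earlier proofs}
In~\cite{Slavnov}, cut-elimination is checked by listing the ways a cycle can enter a redex, with an additional argument for RL\@. The rules for decorations are derived by cases for one connective and listed for the others. The comparison with Pomset logic goes through a third kind of proof-net and uses Retor\'e's cut-elimination theorem. Completeness is lifted from the sequentialization theorems for MLL and MLL+Mix~\cite{DR,FR}, which are quoted. The closest later work is the reconstruction of the Pomset case in~\cite{NS}. It separates the underlying derivation from the compositional computation of its decoration, as we do, and it too goes through MLL+Mix.

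Commutative sequentialization is a special case of Slavnov's result, so a full proof has to include it. Retor\'e~\cite{Handsome} related it to Kotzig's theorem~\cite{Kotzig}, by which a unique perfect matching contains a bridge. Nguy\~{\^e}n~\cite{Nguyen} found an encoding, \emph{graphification}, in which such bridges are exactly the possible last rules. The shortest arguments known to us for these statements are Nenashev's analysis of a minimal counterexample~\cite{Nenashev} and the cusp minimization of Di Guardia, Laurent, Tortora de Falco and Vaux Auclair~\cite{DLTV}. Both are combinatorial extremal arguments.

\subsection{Turns and Pfaffians}
We make two simplifications.

First, we replace switchings with a table of allowed \emph{turns}, in the spirit of the forbidden transitions used in~\cite{Nguyen}. Cut-elimination then follows from one symmetry of the table. This is the familiar argument for proof-nets (compare~\cite{Retore}), made independent of the connective. All rules for decorations follow from one lemma, and Retor\'e's criterion turns out to be the second row of the table.

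Second, we prove Kotzig's theorem in a few lines, with no extremal choice and no surgery on paths (Lemma~\ref{kotzig}). Graphification then gives the splitting lemma. The use of Pfaffians for matchings goes back to Tutte~\cite{Tutte}, and skew-symmetric matrices with zero row sums were studied for another purpose by de Tili\`ere~\cite{Tiliere}. We have not found this proof of Kotzig's theorem in the literature.

\section{Semicommutative linear logic}\label{logic}
The logics and their proof-nets are those of~\cite{Slavnov}. We introduce the three systems together.

\subsection{Language}
Formulas of ScMLL and ScMLL+Mix are built from literals $p,p^\bot$ with the \emph{generalized tensors} $\otimes,\vte$ and the \emph{generalized pars} $\pa,\vpa$. Negation exchanges $p$ with $p^\bot$ and satisfies
\[(A\circ B)^\bot=A^\bot\circ^\bot B^\bot,\]
where $\otimes$ is dual to $\pa$, and $\vte$ is dual to $\vpa$. In the language of RL the connective $\vte$ is absent and $\vpa$ is its own dual.

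A \emph{sequent} is a finite multiset of formulas. Its members are treated as distinct occurrences.

\subsection{Proof-nets}
A \emph{proof-structure} is a nonempty graph of the following form. Take the syntax trees of finitely many formulas. Partition the leaves into pairs of dual literals, and join each pair by an \emph{axiom edge}. Choose some disjoint pairs of dual roots, and join the roots of each pair to a new vertex, a \emph{cut}. The other roots are the \emph{conclusions}. (In~\cite{Slavnov} a cut is an edge. Subdividing it affects neither paths nor cycles.)

An axiom edge with its two ends is an \emph{axiom link}. Every other vertex is a \emph{link} by itself and has a left and a right \emph{premise}. The \emph{edges of} such a link are the two edges to its premises. The edge from a premise $X$ to the link below is the \emph{lower edge} of $X$. We count cuts among the generalized tensors. A link is \emph{terminal} if it is a cut or a compound conclusion.

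Paths and cycles repeat no vertex, have at least one edge, and come with a direction of travel. Disjoint paths have no common vertex. A path or cycle \emph{turns} at a link if it uses both edges of the link. The turn is \emph{forward} if it leads from the left premise to the right one, and \emph{backward} otherwise. Note that prolonging a path by the lower edge of its end $X$ creates no turn at $X$. A path or cycle is \emph{essentially directed} if all its turns at $\vte$- and $\vpa$-links (its critical links, in the terminology of~\cite{Slavnov}) are forward.

A \emph{switching} selects one edge of each generalized par. Its \emph{first round} is the graph with all selected edges deleted. In its \emph{second round} only the edges selected at $\pa$-links are deleted.

\begin{defi}
A proof-structure is a {\bf proof-net} of ScMLL+Mix or of RL, according to its language, if every first round is acyclic and no second round contains an essentially directed cycle. A proof-net of ScMLL is a proof-net of ScMLL+Mix whose first rounds are all connected.
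\end{defi}

Until Section~\ref{variations} we allow Mix: a \emph{net} is a proof-net of ScMLL+Mix or of RL.

\subsubsection{Turns}
The following table lists the \emph{allowed} turns.
\[
\begin{array}{c|cccc}
 & \otimes,\ \text{cut} & \vte & \vpa & \pa\\ \hline
\text{row }1 & \text{both} & \text{both} & \text{none} & \text{none}\\
\text{row }2 & \text{both} & \text{forward} & \text{forward} & \text{none}
\end{array}
\]
An \emph{$i$-path} or \emph{$i$-cycle} is one whose turns are all allowed in row $i$.

\begin{lem}\label{turns}
A proof-structure is a net iff it has no $1$-cycle and no $2$-cycle. In RL it suffices that it has no $2$-cycle. A family of disjoint paths consists of $2$-paths iff its members are essentially directed and lie in the second round of one switching.
\end{lem}
\begin{proof}
A set of edges lies in some first round iff it does not contain both edges of a generalized par. It lies in some second round iff it does not contain both edges of a $\pa$-link. The two edges of a link share a vertex, so a union of disjoint paths contains both only if one of the paths turns there. Finally, without $\vte$ every $1$-cycle is a $2$-cycle.
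\end{proof}

For example, the cut-free structure with conclusions $p^\bot\vpa q^\bot$ and $p\vte q$ is a hexagon. In either direction it turns at a generalized par and makes one backward turn, so it is a net. If $p\vte q$ is changed to $q\vte p$, then in one direction both turns are forward, and we have a $2$-cycle.

The table has the following symmetry, in row 2 for both languages and in row 1 for the language of ScMLL:
\begin{equation}\label{duality}
\text{the backward turn at $\circ$ is allowed iff the forward turn at $\circ^\bot$ is not.}
\end{equation}

\subsection{Cut-elimination}
There are two reduction steps, and each decreases the number of vertices.

Suppose that a cut of a net joins two literals. They lie in different axiom links, since otherwise they form a $2$-cycle with the cut. The \emph{atomic step} replaces the path formed by the two axiom links and the cut with a single axiom edge.

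Suppose that a cut joins $C=A\circ B$ and $C^\bot$. The \emph{compound step} deletes the cut, $C$ and $C^\bot$, and adds cuts between $A,A^\bot$ and between $B,B^\bot$.

\begin{lem}\label{cutelim}
Both steps take nets to nets. Hence every net reduces to a cut-free net with the same conclusions.
\end{lem}
\begin{proof}
We show that an $i$-cycle in the reduct gives an $i$-cycle in the original net. In RL we need only $i=2$, so (\ref{duality}) is available. After an atomic step, expanding the new edge adds only a turn at a cut, which is allowed.

After a compound step, we may assume that the cycle meets a new cut. Deleting the new cuts from it leaves one or two $i$-paths with ends among $A,B,A^\bot,B^\bot$. If one of these paths has an end in $\{A,B\}$ and an end in $\{A^\bot,B^\bot\}$, close it through $C$, the old cut and $C^\bot$. The only added turn is at the cut.

Otherwise there are two paths and, up to exchanging $C$ with $C^\bot$, they lead from $A$ to $B$ and from $B^\bot$ to $A^\bot$. The first is closed by a backward turn at $C$, and the second by a forward turn at $C^\bot$. By (\ref{duality}) one of these turns is allowed.
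\end{proof}

\section{Sequent calculus}\label{calculus}

\subsection{Decorated sequents}
A \emph{pattern} in a sequent $\Gamma$ is a set $\{(X_1,Y_1),\ldots,(X_n,Y_n)\}$, $n\geq0$, of ordered pairs formed from $2n$ distinct members of $\Gamma$.

\begin{defi}
A {\bf decorated sequent} is a sequent together with a set $D$ of patterns in it, its {\bf decoration}, which contains the empty pattern.
\end{defi}

In~\cite{Slavnov} membership of the above pattern in $D$ is written $(X_1,\ldots,X_n)\rr(Y_1,\ldots,Y_n)$, and the axioms imposed on $\rr$ say exactly that it comes from such a set $D$. We keep the notation $X\rr Y$ for $n=1$.

A \emph{system} in a proof-structure $\rho$ is a set of disjoint $2$-paths whose ends are conclusions. Its pattern consists of the pairs (first vertex, last vertex) of these paths. Let $D(\rho)$ be the set of patterns of all systems.

\begin{defi}
A net $\rho$ is a {\bf net of} $(\Gamma,D)$ if its conclusions are $\Gamma$ and $D(\rho)=D$.
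\end{defi}

By Lemma~\ref{turns} this agrees with Slavnov's definition in terms of switchings.

\subsubsection{First level of the rules}
On underlying sequents the rules act as follows, where $\circ$ is $\otimes$ or $\vte$.
\begin{mathpar}
\inferrule{~}{\vdash p,p^\bot}\;(\mathrm{Axiom})
\and
\inferrule{\vdash\Gamma\\ \vdash\Delta}{\vdash\Gamma,\Delta}\;(\mathrm{Mix})
\and
\inferrule{\vdash\Gamma,A\\ \vdash A^\bot,\Delta}{\vdash\Gamma,\Delta}\;(\mathrm{Cut})
\\
\inferrule{\vdash\Gamma,A\\ \vdash B,\Delta}{\vdash\Gamma,A\circ B,\Delta}\;(\circ)
\and
\inferrule{\vdash\Gamma,A,B}{\vdash\Gamma,A\pa B}\;(\pa)
\and
\inferrule{\vdash\Gamma,A,B\\ B\not\rr A}{\vdash\Gamma,A\vpa B}\;(\vpa)
\end{mathpar}
The calculus of ScMLL+Mix has all these rules, that of ScMLL omits Mix, and that of RL omits $(\vte)$. Axioms on compound formulas are derivable, see Remark~\ref{eta}.

\subsubsection{Second level of the rules}
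An axiom is decorated with the empty pattern, $\{(p,p^\bot)\}$ and $\{(p^\bot,p)\}$. For a unary rule, let $D$ be the decoration of the premise. For a binary rule with premises decorated by $D_1$ and $D_2$, let
\[D=D_1\cdot D_2=\{P_1\cup P_2\mid P_1\in D_1,\ P_2\in D_2\}.\]
The conclusion of Mix is decorated by $D$. Each remaining rule introduces a link $C$ with premises $A,B$, where $B=A^\bot$ for Cut. Its conclusion is decorated by the set $D^C$ of patterns obtained from some $P\in D$ in one of three ways.
\begin{enumerate}[(a)]
\item If $P$ mentions neither $A$ nor $B$, keep it.
\item If $P$ mentions exactly one of $A,B$, and $C$ is not a cut, rename that one to $C$.
\item If $P$ contains distinct pairs $(X,U)$, $(V,Y)$ with $\{U,V\}=\{A,B\}$, and row 2 allows the turn from $U$ to $V$ at $C$, replace these pairs with $(X,Y)$.
\end{enumerate}

\begin{rem}
Writing out (a)--(c) for each connective gives the clauses of~\cite{Slavnov}. The printed lists there omit (a) for $(\vte)$ and Cut, and have slips in a few disjointness provisos. The second level is specified in that paper as the computation of $D(\rho)$, so Lemma~\ref{link} below shows that (a)--(c) are the intended rules.
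\end{rem}

\begin{lem}\label{link}
Let $\rho$ be obtained from a net $\sigma$ by attaching a link $C$ to conclusions $A,B$. Then $D(\rho)=D(\sigma)^C$. If $C$ is a $\pa$-link, or if $A,B$ lie in different components of $\sigma$, then $\rho$ is a net. If $C=A\vpa B$, then $\rho$ is a net iff $B\not\rr A$ in $D(\sigma)$.
\end{lem}
\begin{proof}
The only neighbours of $C$ are $A$ and $B$. So a system of $\rho$ avoids $C$, or has an end at $C$, or turns at $C$. Deleting $C$ leaves a system of $\sigma$, and the old pattern is recovered by (a), (b) or (c) respectively. Conversely, these operations are realized by adding to a system of $\sigma$ no edge, one edge or both edges of $C$.

A cycle of $\rho$ not contained in $\sigma$ consists of a turn at $C$ from a premise $U$ to a premise $V$, and a path of $\sigma$ from $V$ to $U$. There is no such path if the premises lie in different components. The table allows no turn at $\pa$. At $\vpa$ it allows only the turn from $A$ to $B$, and only in row 2.
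\end{proof}

A derivation $d$ builds a proof-structure $T(d)$. Axioms give axiom links, binary rules take the disjoint union, and each rule other than Axiom and Mix attaches its link.

\begin{lem}[Soundness]\label{sound}
If $d$ derives $(\Gamma,D)$, then $T(d)$ is a net of $(\Gamma,D)$.
\end{lem}
\begin{proof}
By induction on $d$. The axiom case is clear. A disjoint union of nets $\sigma_1,\sigma_2$ is a net with decoration $D(\sigma_1)\cdot D(\sigma_2)$. Links are covered by Lemma~\ref{link}.
\end{proof}

\subsection{Completeness}
Let $S$ be a real skew-symmetric matrix indexed by a set of even size. Its \emph{Pfaffian} is
\[\Pf S=\sum_N\pm\prod_{\{u,v\}\in N}S_{uv},\]
where $N$ ranges over the partitions of the index set into pairs. The signs will not matter. Cayley's identity states that $\det S=(\Pf S)^2$; see~\cite[Chapter~8]{LP}.

\begin{lem}[Kotzig's theorem]\label{kotzig}
Let $M$ be a perfect matching of a nonempty finite simple graph $G$. If every edge of $M$ lies on a cycle, then $G$ has another perfect matching.
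\end{lem}
\begin{proof}
For each $k$, send $2^k$ units of flow around a cycle through the $k$-th edge of $M$. Let $S_{uv}$ be the resulting net flow from $u$ to $v$. The matrix $S$ is skew-symmetric and vanishes off the edges of $G$. Flow is conserved, so the rows of $S$ sum to zero. Hence $\det S=0$ and $\Pf S=0$.

On an edge of $M$ the flow is a nonempty signed sum of distinct powers of $2$, so it is not zero. Thus the term of $M$ in $\Pf S$ is nonzero. Some other term must be nonzero too, and its pairs form a perfect matching of $G$.
\end{proof}

The graph $G$ in the next proof is the graphification of~\cite{Nguyen}.

\begin{lem}[Splitting]\label{split}
Let $\rho$ be a net which is connected as a graph and is not a single axiom link. Then some terminal link of $\rho$ is a generalized par or lies on no cycle of $\rho$.
\end{lem}
\begin{proof}
Suppose that every terminal link is a generalized tensor lying on a cycle.

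We define a graph $G$ with a perfect matching $M$ that has one edge for each link. An axiom link keeps its edge, and any other link $C$ gives an edge $C'C''$. Write $m(X)$ for the edge of $M$ given by the link containing the vertex $X$. For each premise $X$ of a link $C$, join both ends of $m(X)$ to one vertex: to $C''$ if $X$ is the right premise of a generalized tensor, and to $C'$ otherwise. We say that these two edges \emph{come from} the lower edge of $X$. An edge that arises twice is kept once and attributed to either source.

Every edge of $M$ lies on a cycle. Indeed, if $X$ is a premise, then $m(X)$ lies on a triangle. By the hypotheses on $\rho$, this covers all links except the terminal ones. If $C$ is terminal, its premises $A,B$ are connected in $\rho-C$. Then $m(A)$ and $m(B)$ are connected in $G-C'-C''$, which puts $C'C''$ on a cycle.

By Lemma~\ref{kotzig} there is a perfect matching $N\neq M$. Let $F\neq\emptyset$ be the set of edges of $\rho$ from which the edges of $N\setminus M$ come. Edges of $G$ that come from one edge of $\rho$, or from the two edges of one generalized par, share a vertex. Therefore distinct edges of $N\setminus M$ come from distinct edges of $F$, and $F$ does not contain both edges of a generalized par.

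It follows that a link meets no edge of $F$ if its matching edge is in $N$, and exactly two otherwise. If an axiom link meets two, then one is at each literal, and we add the axiom edge to $F$. Now every vertex of $\rho$ has degree $0$ or $2$ in $F$, so $F$ contains a cycle. This cycle turns at no generalized par. It is thus a $1$-cycle, a contradiction.
\end{proof}

\begin{lem}[Sequentialization]\label{seq}
Every net $\rho$ equals $T(d)$ for some derivation $d$.
\end{lem}
\begin{proof}
By induction on the number of vertices. Proof-structures contained in a net are nets by Lemma~\ref{turns}. A single axiom link comes from Axiom, and a disconnected net comes from two smaller nets by Mix. In the remaining case, delete the link $C$ given by Lemma~\ref{split}.

If $C$ is a generalized par, apply its rule to a derivation of $\rho-C$. That derivation has decoration $D(\rho-C)$ by Lemma~\ref{sound}, so the side condition of $(\vpa)$ holds by Lemma~\ref{link}. Otherwise $C$ lies on no cycle, and $\rho-C$ has two components, one containing each premise. Apply $(\otimes)$, $(\vte)$ or Cut to their derivations.
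\end{proof}

\section{Variations of the logic}\label{variations}
So far we have covered ScMLL+Mix and RL\@. We pass to ScMLL by a count that is standard in the commutative case (see~\cite{FR}).

\subsection{Removing Mix}
Let $\chi(\rho)=a-t$, where $a$ is the number of axiom links of $\rho$ and $t$ is the number of its generalized tensors, cuts included.

\begin{lem}\label{mix}
In the language of ScMLL, cut reduction preserves the proof-nets of ScMLL, and $T(d)$ is a proof-net of ScMLL iff $d$ does not use Mix.
\end{lem}
\begin{proof}
Count vertices minus edges in a first round of a net. An axiom link contributes $2-1$, a generalized tensor $1-2$, and a generalized par $1-1$. The total is $\chi$, and since the first round is a forest, this is its number of components. So the proof-nets of ScMLL are the nets with $\chi=1$.

An atomic step lowers both $a$ and $t$ by one. A compound step trades a cut and a generalized tensor for two cuts. Both steps preserve $\chi$. Finally, a derivation with $a$ axioms has $a-1$ binary rules, of which $t$ are not Mix. So it uses Mix exactly $\chi-1$ times.
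\end{proof}

\subsection{The three logics}
We can now collect the results.

\begin{thm}\label{main}
Let $L$ be ScMLL, ScMLL+Mix or RL.
\begin{enumerate}[(1)]
\item A decorated sequent has a proof-net of $L$ iff it is derivable in the calculus of $L$. It has a cut-free proof-net iff it has a cut-free derivation.
\item For a sequent $\Gamma$ the following are equivalent in $L$: $\Gamma$ has a proof-net; $\Gamma$ has a cut-free proof-net; some decoration of $\Gamma$ is derivable; some decoration of $\Gamma$ is derivable without Cut.
\item ScMLL is conservative over MLL, and the other two logics are conservative over MLL+Mix.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Lemmas~\ref{sound}, \ref{seq} and~\ref{mix}, since $d$ is cut-free iff $T(d)$ is. Part (2) follows from (1) and Lemmas~\ref{cutelim} and~\ref{mix}. For (3), a cut-free derivation of a sequent without $\vte,\vpa$ uses only the commutative rules. Conversely, those rules have no side conditions, so every commutative derivation can be decorated.
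\end{proof}

\begin{rem}\label{eta}
Nothing changes if we admit all axioms $\vdash A,A^\bot$, decorated with $A\rr A^\bot$ and $A^\bot\rr A$. They are derivable by induction on $A=B\circ C$. By symmetry we may assume that $\circ$ is a generalized tensor or the self-dual $\vpa$. From the axioms for $B$ and $C$ derive $\vdash A,B^\bot,C^\bot$ by $(\circ)$, preceded by Mix in the self-dual case. By (c), we have $C^\bot\rr B^\bot$ only if $\circ$ is $\otimes$. So the rule $(\circ^\bot)$ applies, and (b) gives the required decoration.
\end{rem}

\begin{rem}
In (2), as in~\cite{Slavnov}, the decoration may change when cuts are removed. Cutting $\vdash p^\bot,q^\bot,p\pa q$ against $\vdash p^\bot\otimes q^\bot,p,q$ gives $p^\bot\rr q$. This fails in the only cut-free net with conclusions $p^\bot,q^\bot,p,q$.
\end{rem}

\section{Relationship with Pomset logic}

\subsection{R\&B proof-nets}
Pomset logic has the language of RL\@. Its proof-structures, taken with unordered conclusions as in~\cite{Slavnov}, are the graphs $\hat\rho$ with \emph{bold} and \emph{regular} edges obtained from RL proof-structures $\rho$ as follows.

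Axiom edges become bold. Every other link $C$ becomes a bold edge $cC$, and its premises $A,B$ are joined to $c$ by regular edges. In addition, $A$ and $B$ are joined by a regular edge, which we call the \emph{bar} of $C$, unless $C$ is a $\pa$-link. The bar is directed from $A$ to $B$ if $C=A\vpa B$, and undirected if $C$ is a tensor or a cut. Thus a bar can be crossed exactly when row 2 allows the corresponding turn.

An \emph{alternating circuit} is a cycle that respects directions and has one bold and one regular edge at each of its vertices. It may consist of an axiom edge and a parallel bar.

\begin{defi}
The structure $\hat\rho$ is an {\bf R\&B proof-net} if it has no alternating circuit. A sequent is derivable in Pomset logic if it is the multiset of conclusions of an R\&B proof-net.
\end{defi}

\subsection{Equivalence of systems}
\begin{lem}\label{rb}
An RL proof-structure $\rho$, with or without cuts, has a $2$-cycle iff $\hat\rho$ has an alternating circuit.
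\end{lem}
\begin{proof}
In a $2$-cycle, replace each turn with the corresponding bar. Each remaining compound vertex $C$ is passed between a premise and its own lower edge; expand it to the bold edge $cC$. Each literal on the cycle comes with its axiom edge. The result is an alternating circuit.

Conversely, the regular edges of a link meet pairwise, so an alternating circuit uses at most one of them. If it uses the bar of $C$, it therefore avoids $c$. It then avoids $C$ too, whose only bold edge leads to $c$. So we may replace each bar with the turn at its link and contract the bold edges $cC$, obtaining a cycle of $\rho$. All its turns come from bars, so it is a $2$-cycle.
\end{proof}

By Lemmas~\ref{turns} and~\ref{rb}, the two logics have the same proof-nets. Theorem~\ref{main} now gives the last part of Slavnov's result.

\begin{cor}\label{pomset}
Pomset logic coincides with RL\@. The decorated sequent calculus of RL, with or without Cut, is sound and complete for Pomset logic.
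\end{cor}

\section{Conclusion and further work}
The two rows of the table play different roles. Row 1 is symmetric, and the Pfaffian turns its acyclicity into the tree shape of a derivation. Row 2 is directed. It plays no part in finding a splitting link, and the decorations merely keep track of it. In view of the coNP-completeness proved in~\cite{NS}, one should not expect an efficient determinant test for that row.

The method of~\cite{DLTV} extends to multiplicative-additive proof-nets. We do not know whether the Pfaffian argument does. If so, it could be a starting point for a decorated calculus with additives.

\end{document}
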